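\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\poag}{\mathsf{PoA}^{\mathsf{gl}}_{\mathsf{NE}}}
\newcommand{\poal}{\mathsf{PoA}^{\mathsf{lo}}_{\mathsf{NE}}}

\title{Temporal Network Creation Games:\\ An Almost Linear Price of Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a temporal network creation game, $n$ selfish agents buy time-labeled edges in order to reach $k$ terminals. Bil\`o et al.\ (2024) showed that the Price of Anarchy for Nash Equilibria lies between $\Omega(\sqrt k)$ and $k$ if agents may buy any edge (the \emph{global setting}), and between $\Omega(\log k)$ and $\Oh(\sqrt k)$ if they may buy only incident edges (the \emph{local setting}). They conjectured that both lower bounds are close to the truth.

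We refute both conjectures. In the global setting, the Price of Anarchy is $k^{1-o(1)}$ for every $n\ge k$. The $o(1)$ term cannot be removed: the Price of Anarchy is $o(k)$ for $n\in\Oh(k)$, although it is $\Theta(k)$ for $n\ge 2^k$. In the local setting, the Price of Anarchy is $\Theta(\sqrt k)$ when $n$ is large compared to $k$, and it is $\Omega(k^{1/3})$ for every $n\ge k$. In particular, the lower bound for the original game, in which every node is a terminal, rises from $\Omega(\log n)$ to $\Omega(n^{1/3})$. All our lower bounds need only one label per edge.
\end{abstract}

\section{Introduction}

Flights, deliveries and meetings are connections that exist only at given times. They can be chained only in chronological order, and they are usually paid for by independent parties with their own goals. It is natural to ask how much is wasted when such a network is built without coordination.

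Temporal network creation games~\cite{B23} make this question precise. Every node is an agent who buys as few incident edges as possible while keeping a time-respecting path to every other node. Bil\`o, Cohen, Friedrich, Gawendowicz, Klodt, Lenzner and Skretas~\cite{B24} extended the model with terminals and with the option of buying non-incident edges. Their central lower bound states that, with this option, a Nash Equilibrium can cost $\Omega(\sqrt k)$ times the optimum, where $k$ is the number of terminals. Their upper bound is $k$.

The difficulty in closing this gap is that an agent can always fall back on one direct edge per terminal. It is therefore not enough to find a dense network in which every edge is needed, as in~\cite{AF16}. Every edge has to be needed by a \emph{different} pair of an agent and a terminal. We show that such networks can have $n^{2-o(1)}$ edges, but not $\Omega(n^2)$ edges. We first fix the model and then state the results.

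\subsection{Model and Notation}

The model is that of~\cite{B24}. We write $[n]=\{1,\dots,n\}$, and logarithms have base $2$.

\paragraph{Temporal Graphs and Temporal Spanners.}
A \emph{temporal graph} $G$ is an undirected graph on a node set $V$ in which each edge has a finite nonempty set of labels. An edge together with one of its labels is a \emph{time edge} $e$, and $\lambda(e)$ denotes this label. The graph is \emph{simple} if every edge has exactly one label. Only the order of the labels matters, so we allow real labels.

A \emph{temporal walk} is a walk along time edges with non-decreasing labels. It is a \emph{temporal path} if it repeats no node. Every temporal walk can be shortened to a temporal path with the same ends. A node $s$ \emph{reaches} $t$ if there is a temporal path from $s$ to $t$. A time edge $e$ is \emph{critical} for $(s,t)$ if $s$ reaches $t$ in $G$ but not in $G-e$. Given a nonempty set $T\subseteq V$ of \emph{terminals}, $G$ is a \emph{terminal spanner} if every node reaches every terminal.

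\paragraph{Game-Theoretic Model.}
A \emph{host graph} $H$ is a complete temporal graph with $n$ nodes and a set $T$ of $k$ terminals. Each node $v$ is an agent and buys a set $S_v$ of time edges of $H$. In the \emph{global} setting $S_v$ is arbitrary, and in the \emph{local} setting its elements must be incident to $v$. A strategy profile $\s=(S_v)_{v\in V}$ creates the graph $G(\s)$ of all bought time edges. The cost of $v$ is
\[
 |S_v|+C\cdot|\{t\in T : v\text{ does not reach $t$ in }G(\s)\}|,
\]
where $C>1$ is a constant. A profile is a \emph{Nash Equilibrium} (NE) if no agent can lower its cost by changing its strategy. It is a \emph{Greedy Equilibrium} (GE) if no agent can do so by adding or removing one time edge.

The \emph{social cost} is the sum of all costs, and a \emph{social optimum} minimizes it. Since $C>1$ and $H$ is complete, equilibria and social optima create terminal spanners and buy no time edge twice. Their social cost is thus their number of time edges, which is at least $n-1$. The \emph{Price of Anarchy} (PoA) $\poag(n,k)$ is the largest ratio between the social cost of a global NE and that of a social optimum, over all host graphs with $n$ nodes and $k$ terminals. We define $\poal(n,k)$ in the same way for the local setting. Asymptotic bounds in $k$ refer to $k\to\infty$ and are uniform over the stated range of $n$.

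\subsection{Our Contribution}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|l|l}
 Setting & Known~\cite{B23,B24} & This paper & Range\\ \hline
 global & $\Omega(\sqrt k)$, at most $k$
   & at least $k/2^{\Oh(\log^{2/3}k)}$ [\ref{thm:main}] & all $n\ge k$\\
 & & $\Theta(k)$ [\ref{thm:linear}] & $n\ge 2^k$\\
 & & $o(k)$ [\ref{cor:upper}] & $n\in\Oh(k)$\\ \hline
 local & $\Omega(\log k)$, $\Oh(\sqrt k)$
   & $\Omega(k^{1/3})$ [\ref{thm:local}] & all $n\ge k$\\
 & & $\Omega(k^{1/2-1/(2h+2)})$ [\ref{thm:local}] & $n\ge k^{h+1}$, $h$ fixed\\
 & & $\Theta(\sqrt k)$ [\ref{thm:local}] & $n\ge k^{\sqrt k}$
\end{tabular}
\caption{The PoA for Nash Equilibria with $n$ nodes and $k$ terminals. The local bounds also hold for Greedy Equilibria.}
\label{tab:results}
\end{table}

Our main result is that
\[
 \poag(n,k)=k^{1-o(1)}\qquad\text{for all } n\ge k.
\]
This refutes the conjecture of~\cite{B24} that the value is close to $\sqrt k$. It also shows that global Nash Equilibria can be worse than all local ones by a factor of $k^{1/2-o(1)}$; whether there is any asymptotic gap was left open in~\cite{B24}. Table~\ref{tab:results} lists all our bounds. The upper bound $k$ is attained up to a constant factor for large $n$, but not for $n\in\Oh(k)$. So the order of the global PoA does not depend on $k$ alone.

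For the local setting, we show that the upper bound $\Oh(\sqrt k)$ of~\cite{B24} is the best possible bound in terms of $k$. We also prove a lower bound of $\Omega(k^{1/3})$ for all $n\ge k$, which rules out the near-logarithmic PoA expected in~\cite{B23,B24}. We do not determine the local exponent for $n=k$.

In Section~\ref{sec:eq}, we characterize equilibrium graphs by \emph{certificates}, construct dense certified graphs for both settings, and bound their density from above. In Section~\ref{sec:poa}, we derive the bounds on the PoA.

\paragraph{Simple Host Graphs.}
All our lower bounds use simple host graphs. Our upper bound allows any number of labels per edge.

\subsection{Related Work}

Network formation with a reachability objective goes back to Bala and Goyal~\cite{BG00}, and the Network Creation Game to Fabrikant et al.~\cite{F03}. The closest works to ours are~\cite{B23}, which treats the local setting with $k=n$, and~\cite{B24}. To our knowledge, their bounds in Table~\ref{tab:results} have not been improved. We borrow two devices from~\cite{B24}: completing a graph to a host graph by edges with a new largest label, and enlarging an equilibrium by joining copies of it with late edges. Later work by Gawendowicz et al.~\cite{G26}, where agents choose the labels, and by Bui-Xuan et al.~\cite{BX26} concerns different games.

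Kempe, Kleinberg and Kumar~\cite{KKK02} initiated the study of temporal spanners. Temporal cliques have spanners of size $\Oh(n\log n)$~\cite{CPS21} and, as Balig\'acs~\cite{Bal26} recently proved, even of linear size. In contrast, Axiotis and Fotakis~\cite{AF16} found inclusion minimal spanners with $\Omega(n^2)$ edges. They place many edge-disjoint paths on the same nodes, one after another in time. Our global constructions build on this way of reusing nodes and combine it with decompositions of graphs into induced matchings. One decomposition is that of Ruzsa and Szemer\'edi~\cite{RS78}, based on Behrend's sets~\cite{Beh46}. The other is the subset design behind the caching scheme of Maddah-Ali and Niesen~\cite{MN14}; see~\cite{SZG18}. Our upper bound adapts the regularity proof of the induced matching theorem of~\cite{RS78}. That theorem has been applied to critical pairs in static graphs by F\"uredi~\cite{Fur92} and by Loh and Ma~\cite{LM16}.

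Our local constructions use the standard grid with many point-line incidences~\cite{El02} and a convexity argument in the style of~\cite{Beh46}. Similar configurations give lower bounds for distance and reachability preservers; see~\cite{CE06,BHT23}. We describe these constructions in the language of gossiping, whose connection to temporal graphs is reviewed in~\cite{CCS26}.

\section{Equilibria}\label{sec:eq}

We begin by replacing the equilibrium condition with a property of the created graph.

\begin{definition}[certificate]
A \emph{certificate} for a terminal spanner $G$ is an injective map $e\mapsto(s_e,t_e)\in V\times T$ on its time edges such that each $e$ is critical for $(s_e,t_e)$. We call $s_e$ the \emph{source} and $t_e$ the \emph{target} of $e$. The certificate is \emph{local} if $s_e$ is always an endpoint of $e$.
\end{definition}

Let $\widehat G$ be the host graph obtained from $G$ by adding all missing edges with a label $\infty$ that exceeds all labels of $G$.

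\begin{lemma}\label{lem:cert}
\leavevmode
\begin{enumerate}
\item If $G$ has a certificate, then $G=G(\s)$ for a global NE $\s$ on $\widehat G$. If the certificate is local, then $\s$ is also a local NE.
\item If $\s$ is a global NE on any host graph, then $G(\s)$ has a certificate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S_v=\{e: s_e=v\}$. Suppose that $v$ drops a set $D\subseteq S_v$ and buys $a$ edges with label $\infty$. Buying any other time edge is useless, as it is already present. In $G-D$, agent $v$ misses the $|D|$ distinct terminals $t_e$ with $e\in D$. Every further node that it now reaches is connected to an already reached node by edges with label $\infty$ alone, so there are at most $a$ further nodes. The cost of $v$ changes by at least $a-|D|+C\max\{0,|D|-a\}\ge0$. For a local certificate, the strategies are allowed in the local setting, where there are only fewer deviations.

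(2) Let $G=G(\s)$ and fix an agent $v$. For $e\in S_v$, let $N(e)$ be the set of terminals $t$ such that $e$ is critical for $(v,t)$. It suffices to find distinct representatives of the sets $N(e)$, so we check Hall's condition.

Say that $e$ \emph{dominates} $f$ if every temporal walk from $v$ that contains $f$ also contains $e$. This relation is reflexive and transitive. Suppose that $t\in N(e)\cap N(f)$ with $e\ne f$. A temporal path $P$ from $v$ to $t$ contains both time edges, say $e$ before $f$. Then $e$ dominates $f$. Otherwise $v$ would reach both endpoints of $f$ by time $\lambda(f)$ without $e$, and it could continue along $P$ to $t$.

Given $D\subseteq S_v$, choose an inclusion minimal $D_0\subseteq D$ such that each element of $D$ is dominated by an element of $D_0$. No element of $D_0$ dominates another, so the sets $N(e)$ with $e\in D_0$ are disjoint. Let $D_e$ consist of the elements of $D$ dominated by $e$. If $v$ drops $D_e$, it loses exactly the terminals in $N(e)$, and it can regain them with $|N(e)|$ direct edges. Since $\s$ is a NE, we have $|D_e|\le|N(e)|$. Hence
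\[
 |D|\le\sum_{e\in D_0}|D_e|\le\sum_{e\in D_0}|N(e)|\le\Bigl|\bigcup_{e\in D}N(e)\Bigr|.\qedhere
\]
\end{proof}

The next lemma turns one certified graph into a lower bound for all larger $n$ and $k$. It is a variant of the product and extension constructions of~\cite{B24}. It reaches $k=n$ even if the given graph has few terminals, which lets us use auxiliary non-terminal nodes freely.

\begin{lemma}\label{lem:scale}
Let $G$ be a simple terminal spanner with $n_0$ nodes, $k_0\ge2$ terminals and $m$ edges that has a certificate. Then $\poag(n,k)\ge m/(2n_0)$ whenever $n\ge3n_0$ and $k_0\le k\le n$. If the certificate is local, the same bound holds for $\poal(n,k)$.
\end{lemma}

\begin{proof}
Let $T$ be the terminal set of $G$. Take $c=\lfloor(n-k_0)/n_0\rfloor\ge\max\{2,n/(2n_0)\}$ disjoint copies $G^1,\dots,G^c$ of $G$, and use superscripts for copies of nodes and edges. Add a node $b_t$ for each $t\in T$. Fix $t_0\in T$ and write $\omega=b_{t_0}$. Add \emph{extra} nodes until there are $n$ nodes. As terminals, choose any $k$ nodes that include all $t^1$ with $t\in T$. Let $Z$ be the set of chosen terminals that are not of the form $b_t$ or $t^j$ with $t\in T$.

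Assume that the labels of $G$ lie in $(0,1)$. We define a simple graph $G'$ and a certificate by the following table.
\[
\begin{array}{ll|c|l}
\text{edge}&&\text{label}&\text{pair}\\ \hline
\{x,t_0^1\}& x\text{ extra}&0&(x,t_0^1)\\
e^j& e\text{ an edge of }G,\ j\in[c]&\lambda(e)&(s_e^j,t_e^1)\\
\{\omega,b_t\}& t\in T\setminus\{t_0\}&1&(\omega,t^1)\\
\{b_t,t^1\}& t\in T&2&(b_t,t^1)\\
\{t^j,b_t\}& t\in T,\ j>1&2&(t^j,t^1)\\
\{\omega,z\}& z\in Z&3&(\omega,z)
\end{array}
\]
The pairs are distinct, because $s_e\neq t_e$. The assignment is local if the original one is.

The edges with label $2$ form disjoint stars $\Sigma_t$ with centers $b_t$. The edges with smaller labels form $c+1$ components: $G^1$ with the extra nodes as leaves, the other copies of $G$, and the star on the nodes $b_t$. Each component contains exactly one node of each $\Sigma_t$, and all nodes of the component reach this node before time $2$. So every node reaches all nodes of all stars $\Sigma_t$ by time $2$, and then reaches $Z$ through $\omega$. Thus $G'$ is a terminal spanner.

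No edge with label $3$ is incident to $t^1$. A temporal path to $t^1$ must therefore go inside its initial component to the node of $\Sigma_t$ there, and then continue inside $\Sigma_t$. This proves criticality in the first five rows. Before time $3$, node $\omega$ reaches only nodes of the stars $\Sigma_t$, which proves it in the last row. By Lemma~\ref{lem:cert}, $G'$ is created by a NE on $\widehat{G'}$ with social cost at least $cm$.

Finally, the complement of $G'$ is connected. Indeed, nodes in different copies are non-adjacent, extra nodes have no neighbor in $G^2$, and $b_t$ is not adjacent to $u^1$ for $u\in T\setminus\{t\}$. So $\widehat{G'}$ has a spanning tree with label $\infty$, and the optimum is $n-1$. The ratio is at least $cm/n\ge m/(2n_0)$.
\end{proof}

\subsection{Local Edge-Buying}

In a local certificate, each edge bought by a node must be its only way to some terminal. We obtain many such edges from the following structure.

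\begin{definition}[line system]
A \emph{line system} with $D$ levels and range $M$ consists of a finite nonempty set $U$ of \emph{points} and, for each level $a\in[D]$, a function $f_a\colon U\to[M-1]$ and a partition of $U$ into linearly ordered \emph{lines}. Along each line of level $a$, the function $f_a$ must be constant and every $f_b$ with $b<a$ must be strictly increasing.
\end{definition}

\begin{lemma}\label{lem:lines}
A line system with $D$ levels, range $M$ and $\ell$ lines in total yields a simple terminal spanner with a local certificate that has $DM$ terminals, $\Oh(|U|+\ell+DM)$ nodes and at least $2D|U|$ edges.
\end{lemma}

\begin{proof}
We describe the graph backwards in time, as a sequence of \emph{calls} between distinct pairs of nodes. The terminal set is $T=[D]\times[M]$. Initially, each terminal knows only itself and all other nodes know nothing. In a call, each participant \emph{hears} all terminals that the other one knew just before the call, and it knows them from then on.

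Turn the $j$-th call into an edge with label $-j$. Then $u$ reaches a terminal $t$ if and only if it knows $t$ in the end. Moreover, for $t\ne u$, every temporal path from $u$ to $t$ starts with a call in which $u$ hears $t$. Say that a participant $u$ \emph{pays} for a call if it hears some terminal $t\ne u$ in this call and in no other. Such a call is critical for $(u,t)$ and is determined by this pair. So it suffices that everybody finally knows $T$ and that every call is paid for.

Order $T$ lexicographically. Take all nonempty proper subsets of $T$ that are singletons, prefixes or suffixes of $T$, or prefixes or suffixes of some $\{a\}\times[M]$. Let $\F$ consist of these intervals and their complements. Then $|\F|\in\Oh(DM)$, and each non-singleton in $\F$ is a disjoint union of two members of $\F$. Indeed, from one of the intervals we can split off a singleton, and a complement that is not a prefix or suffix of $T$ is the union of a prefix and a suffix.

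\emph{Phase 1.} For each $F\in\F$, in order of increasing size, we provide a node $g_F$ that knows exactly $F$. To \emph{copy} $F$ means to create a new node and let it call $g_F$. This does not change what $g_F$ knows. Put $g_{\{t\}}=t$. For a non-singleton $F$, write $F$ as a disjoint union of $F_1,F_2\in\F$, copy $F_1$ and $F_2$, let the two new nodes call each other, and name one of them $g_F$.

Next, consider each line $L$, say of level $a$ and with $f_a=i$ on $L$. Create two \emph{carriers} $L^-$ and $L^+$ by copying $\{a\}\times\{1,\dots,i\}$ and $\{a\}\times\{i+1,\dots,M\}$, respectively. All nodes so far, including the terminals, are called \emph{helpers}. Let $F_u\in\F$ be the set that helper $u$ knows now. For each helper $u$, create a \emph{partner} $\bar u$ by copying $T\setminus F_u$.

\emph{Phase 2.} Create two nodes $p^-$ and $p^+$ for each point $p$. Process the lines in order of increasing level. For a line $L$, the carrier $L^-$ calls the nodes $p^-$ with $p\in L$ in the order of $L$. The carrier $L^+$ calls the nodes $p^+$ with $p\in L$ in the reverse order.

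\emph{Phase 3.} Each helper calls its partner, and each $p^-$ calls $p^+$.

No pair of nodes has two calls. There are at most $4|\F|+4\ell+2|U|$ nodes, and Phase 2 has $2D|U|$ calls. Define
\[
 K^-_a(p)=\{(b,i)\in T: b\le a,\ i\le f_b(p)\},\qquad
 K^+_a(p)=\{(b,i)\in T: b\le a,\ i>f_b(p)\}.
\]
We claim that after the call of $p^\pm$ at level $a$, both participants know exactly $K^\pm_a(p)$. By induction, $p^-$ knows $K^-_{a-1}(p)$ before this call. The carrier $L^-$ knows $\{a\}\times[f_a(p)]$ if $p$ is first on $L$, and otherwise it knows $K^-_a(q)$ for the predecessor $q$ of $p$. We have $f_a(q)=f_a(p)$ and $f_b(q)<f_b(p)$ for $b<a$. This proves the claim for $p^-$, and it shows that $p^-$ does not hear any $(b,f_b(p))$ with $b<a$ in this call. The argument for $p^+$ is symmetric, with $(b,f_b(p)+1)$ in place of $(b,f_b(p))$.

The sets $K_D^-(p)$ and $K_D^+(p)$ partition $T$. So after Phase 3 everybody knows $T$. It remains to find a payer for each call.
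\begin{itemize}
\item Node $p^-$ hears $(a,f_a(p))$ only in its call at level $a$, and $p^+$ hears $(a,f_a(p)+1)$ only in its call at level $a$. This pays for Phase 2. Node $p^-$ also pays for its call with $p^+$, since everything it hears there is new.
\item Let $u$ be a helper that is not a carrier. In every call of $u$ or $\bar u$, the participants know disjoint sets. So these two nodes never hear a terminal that they already know, and they pay for every call in which they hear anything.
\item Let $u$ be a carrier of level $a$. It hears the elements of $F_u$ only in its first call, because the nodes that it calls in Phase 2 know only lower levels and $\bar u$ knows $T\setminus F_u$. The partner $\bar u$ hears the nonempty set $(\{a\}\times[M])\setminus F_u$ only in its first call, and it hears $F_u$ only in its second call.
\end{itemize}
Every call of Phase 1 and every call between a helper and its partner is covered by one of the last two cases.
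\end{proof}

We use three line systems. They trade the number of points against the range, and hence against the number of terminals.

\begin{lemma}\label{lem:systems}
There are line systems with $D$ levels and $\ell+DM\in\Oh(|U|)$ that have the following parameters.
\begin{enumerate}
\item $M=2D^2$ and $|U|=D^3$, for every $D\ge2$.
\item $D=B^h$, $M=4hDB^2$ and $|U|=h(DB)^{h+2}$, for every fixed integer $h\ge1$ and every $B\ge2$. Here the hidden constant depends on $h$.
\item $M=2D$ and $|U|\le2D^D$, for every $D\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U=[D]\times[D^2]$ and $f_a(x,y)=y-ax+D^2$. The lines of level $a$ are the nonempty level sets of $f_a$, ordered by $x$. Along them, $f_b=f_a+(a-b)x$ increases strictly for $b<a$. We have $\ell\le DM=2|U|$.

(2) Enumerate $[B]^h$ as $v_1,\dots,v_D$. Let $U=[D]\times[DB]^h\times[hDB^2]$ and
\[
 f_a(z,x,y)=\|v_a\|^2z-2\langle v_a,x\rangle+y+2hDB^2\in[M-1].
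\]
The lines of level $a$ are the maximal arithmetic progressions in $U$ with difference $(1,v_a,\|v_a\|^2)$. One step along such a line changes $f_b$ by $\|v_a-v_b\|^2$, which is zero for $b=a$ and positive otherwise. The last point of a line has one of its $h+2$ coordinates in the top $1/D$ fraction of its range. So each level has at most $(h+2)|U|/D$ lines, and $\ell\le(h+2)|U|$. Also $DM\le4|U|$.

(3) For $x\in[D]^D$ let $\sigma(x)=\sum_i x_i$. Split $[D]^D$ into the slabs $U_j=\{x: jD<\sigma(x)\le(j+1)D\}$. On $U_j$, put $f_a(x)=\sigma(x)-x_a-(j-1)D\in[2D-1]$. The lines of level $a$ are the nonempty intersections of $U_j$ with the grid lines in direction $a$, ordered by $x_a$. This makes each nonempty slab a line system. There are $D^D$ grid lines in total, and each meets at most two slabs. So some nonempty slab has at most twice as many lines as points. Take the smallest number of disjoint copies of it that gives at least $D^2$ points.
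\end{proof}

\subsection{Global Edge-Buying}

In the global setting, an edge can be bought by a distant agent. It then suffices to control the paths between two designated sets of nodes.

\begin{definition}[router]
A \emph{router} is a simple temporal graph with disjoint nonempty sets $I$ of \emph{inputs} and $O$ of \emph{outputs} such that every input reaches every output. The other nodes are \emph{inner} nodes. The router has \emph{load} at most $L$ if every edge can be assigned a pair in $I\times O$ for which it is critical, with no pair used more than $L$ times.
\end{definition}

\begin{lemma}\label{lem:router}
A router with $N$ nodes, $m$ edges and load at most $L$ yields a simple terminal spanner with a certificate that has $N+(L+1)|I|+1$ nodes, $|O|+1$ terminals and at least $m$ edges.
\end{lemma}

\begin{proof}
Shift the labels of the router so that they exceed $3$. Add a node $z$ and let $T=O\cup\{z\}$. Join $z$ to all inner nodes and outputs with label $1$. For each input $s$, add nodes $s^{(0)},\dots,s^{(L)}$ and join them to $s$ with label $2$. Join $s^{(0)}$ to $z$ with label $3$.

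The nodes of the star with label $1$ reach all terminals within this star. The nodes $s$ and $s^{(i)}$ reach $z$ through $s^{(0)}$, and they reach the outputs through $s$. So the graph is a terminal spanner.

The new edges form a tree, which we root at $z$. A temporal path to $z$ uses only new edges. Hence the edge between a node $v$ and its parent is critical for $(v,z)$, and we assign it this pair. The only router node that $s^{(i)}$ reaches by time $3$ is $s$. So a router edge that was critical for $(s,t)\in I\times O$ is critical for $(s^{(i)},t)$. We give this pair to the $i$-th edge that was assigned $(s,t)$.
\end{proof}

Our first router shows the main idea in a simple form. A \emph{pool} of nodes is used many times in succession. A path may enter the pool during one use and leave it during a later one. We attach the inputs and outputs so that such a path never connects a pair that we rely on.

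\begin{lemma}\label{lem:subsets}
Let $r\ge2$ and $b=\binom{2r-1}{r}$. There is a router with $b$ inputs, $2r-1$ outputs, $\Oh(rb)$ nodes, at least $r^2b$ edges and load $\Oh(r)$.
\end{lemma}

\begin{proof}
Choose a prime $p$ with $2r<p<4r$. The paths $Q_j=(0,j,2j,\dots,(p-1)j)$ on $\Z_p$, for $j\in[r]$, are edge-disjoint. Let $O=[2r-1]$, and create one input for each $r$-subset $X$ of $O$. For each $r$-subset $Y$ of $O$, also create a pool, which is a copy of $\Z_p$.

Let $t$ be the $j$-th element of $Y$ and let $X=(O\setminus Y)\cup\{t\}$. Add a \emph{route} that leads from the input $X$ to a new entry node, then along $Q_j$ in the pool of $Y$, then to a new exit node, and finally to $t$. Its first edge has label $0$, its last edge has label $r+1$, and all other edges have label $j$. Do this for all $Y$ and $j$. There are $rb$ edge-disjoint routes with $p+3$ edges each, one for each pair $(X,t)$ with $t\in X$.

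The edges with label $0$ form disjoint stars around the inputs, and those with label $r+1$ form disjoint stars around the outputs. So a temporal path from an input $X$ to an output $t$ passes through a single pool $Y$, and this pool satisfies $|X\cap Y|=1$ and $t\in Y$. If $t\in X$, it follows that $X\cap Y=\{t\}$. The path then uses the entry and exit node of the route for $(X,t)$. All labels between these nodes must be equal, so the path is this route. Hence every edge of a route is critical for the ends of the route.

Finally, for each pair $(X,t)$ that is not yet connected, add a new node and join it to $X$ with label $0$ and to $t$ with label $r+1$. These two edges are critical for $(X,t)$ and lie on no temporal path between another input-output pair. The load is at most $p+3$, and there are $\Oh(rb)$ nodes.
\end{proof}

This router has exponentially many inputs. To avoid this, we replace the subsets by a progression-free set, and the paths $Q_j$ by copies of a smaller router. Call $Z\subseteq\Z_q$ \emph{progression-free} if $z+z''=2z'$ with $z,z',z''\in Z$ implies $z=z'=z''$.

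\begin{lemma}\label{lem:recursive}
Let $q\ge 2$ and let $Z\subseteq\Z_q$ be progression-free with $|Z|=r\ge1$. For each $j\ge0$ there is a router $R_j$ with $q^j$ inputs, $q^j$ outputs, at most $2jq^{j+1}$ inner nodes, at least $(qr)^j$ edges and load at most $2j+3$.
\end{lemma}

\begin{proof}
We use induction on $j$ and maintain two further properties. They serve to keep the graph simple.
\begin{enumerate}
\item[(a)] The nodes are properly colored black and white. All inputs have one color and all outputs have the other.
\item[(b)] The inner nodes are divided into $q$ possibly empty \emph{blocks}, indexed by $\Z_q$. No edge joins two different blocks, and each block has at most $jq^j$ nodes of each color.
\end{enumerate}
Let $R_0$ be a single edge between an input and an output. Now let $R_j$ be given, with inputs $I$, outputs $O$ and labels in $(0,1)$. Fix $s_0\in I$ and $t_0\in O$. When an element of $\Z_q$ is used in a label, we identify it with its representative in $\{0,\dots,q-1\}$.

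\emph{Construction.} The new inputs are $\Z_q\times I$ and the new outputs are $\Z_q\times O$. For each $c\in\Z_q$ we create a pool. It consists of $q$ black \emph{cells} and $q$ white cells, each family indexed by $\Z_q$, and each cell has $jq^j$ nodes of its color.

For each $(c,z)\in\Z_q^2$ we create a \emph{slot}. It has a new \emph{port} $(c,z,u)$ for every $u\in I\cup O$, colored like $u$, and it has the following edges.
\begin{itemize}
\item For $s\in I$, the port $(c,z,s)$ is joined to the input $(c+z,s)$ with label $0$. For $t\in O$, the port $(c,z,t)$ is joined to the output $(c+2z,t)$ with label $q$.
\item If $z\in Z$, the slot is \emph{active}. It contains a copy of $R_j$ with all labels increased by $z$. Each $u\in I\cup O$ is placed on the port $(c,z,u)$. The black nodes of block $i$ are placed injectively in the black cell $i$ of pool $c$. The white nodes of block $i$ are placed injectively in the white cell $i+z$ of pool $c$.
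\item If $z\notin Z$, the slot is \emph{passive}. We join $(c,z,t_0)$ to all $(c,z,s)$ with $s\in I$, and we join $(c,z,s_0)$ to all $(c,z,t)$ with $t\in O\setminus\{t_0\}$. These edges have label $z+\frac12$. They form a tree of diameter at most $3$ on the ports of the slot.
\end{itemize}

An edge of slot $(c,z)$ between two pool nodes joins a black cell $i$ to the white cell $i+z$ of pool $c$, so its endpoints determine its slot. Every other edge is incident to a port, which also determines its slot. Thus the graph is simple. Giving each new input and output the color opposite to its ports establishes (a). Let the new block $c$ consist of pool $c$ and all ports $(c,\cdot,\cdot)$. It has $q\cdot jq^j+q\cdot q^j=(j+1)q^{j+1}$ nodes of each color, which establishes (b).

\emph{Paths.} Every $(\alpha,\beta)\in\Z_q^2$ equals $(c+z,c+2z)$ for exactly one slot, namely the one with $z=\beta-\alpha$ and $c=2\alpha-\beta$. We say that the input-output pairs $((\alpha,s),(\beta,t))$ \emph{belong} to this slot. Each pair is connected within the slot it belongs to, so the graph is a router.

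Let $P$ be a temporal path from an input $(\alpha,s)$ to an output $(\beta,t)$. We claim:
\begin{quote}
$(\ast)$ If the pair belongs to an active slot, or if $P$ uses an edge of a passive slot, then $P$ lies entirely in the slot to which the pair belongs.
\end{quote}
The edges with label $0$ form disjoint stars around the inputs, and those with label $q$ form disjoint stars around the outputs. All other edges lie inside blocks. So $P$ first moves to a port $(c,z_1,s)$, stays in block $c$ up to a port $(c,z_2,t)$, and then moves to the output. Here $\alpha=c+z_1$ and $\beta=c+2z_2$.

If $P$ uses an edge of a passive slot, then $z_1=z_2$, because the ports of that slot form a connected component of the block. Otherwise $z_1,z_2\in Z$ and the pair belongs to an active slot, so $2z_2-z_1=\beta-\alpha\in Z$. As $Z$ is progression-free, we again get $z_1=z_2$. In both cases, the pair belongs to the slot $(c,z_1)$. The first and the last edge of $P$ inside the block have labels in $(z_1,z_1+1)$, and hence so do all edges in between. In block $c$, only the slot $(c,z_1)$ has such labels. This proves $(\ast)$.

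\emph{Load.} Delete edges of passive slots one at a time, as long as this is possible with every input still reaching every output. The result is $R_{j+1}$, and it still satisfies (a), (b) and $(\ast)$. Each remaining edge of a passive slot is critical for some pair, which we assign to it. By $(\ast)$, this pair belongs to a passive slot and is connected by a path with at most $5$ edges. So it is used at most $5$ times.

Consider an active slot $(c,z)$. If an edge of $R_j$ was assigned $(s,t)$, we assign $((c+z,s),(c+2z,t))$ to its copy. The edge with label $0$ at the port $(c,z,s)$ receives $((c+z,s),(c+2z,t_0))$. The edge with label $q$ at the port $(c,z,t)$ receives $((c+z,s_0),(c+2z,t))$. By $(\ast)$, all these edges are critical for their pairs. Each such pair is used at most $(2j+3)+2$ times. So the load is at most $2(j+1)+3$. Finally, there are $qr$ active slots, each with at least $(qr)^j$ edges.
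\end{proof}

We now turn to the upper bound. Let $G$ be any terminal spanner with a certificate, not necessarily simple. The time edges with a given label form a forest, because an edge on a cycle with a single label is never critical. For each time edge $e$, fix a temporal path $P_e$ from $s_e$ to $t_e$. It traverses $e$ from a node $a_e$, the \emph{tail}, to a node $b_e$, the \emph{head}. We regard the pairs $(s_e,t_e)$ as elements of $V\times V$. Reversing time then exchanges sources with targets and tails with heads.

\begin{definition}[blocker]
Let $f\neq g$ be time edges. We call $f$ a \emph{left blocker} of $g$ if $s_f=s_g$, $f$ lies on $P_g$ before $g$, and $G-f$ has a temporal walk from $b_g$ to $t_f$ with labels at least $\lambda(g)$. Symmetrically, $f$ is a \emph{right blocker} of $g$ if $t_f=t_g$, $f$ lies on $P_g$ after $g$, and $G-f$ has a temporal walk from $s_f$ to $a_g$ with labels at most $\lambda(g)$.
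\end{definition}

The next lemma shows that the sources arriving at the head of a time edge and the targets leaving from its tail can form only few certificate pairs.

\begin{lemma}\label{lem:blockers}
Let $G$ have $n$ nodes.
\begin{enumerate}
\item Time edges with the same tail have distinct targets. Time edges with the same head have distinct sources.
\item There are at most $2n^2$ pairs $(f,g)$ such that $f$ is a left or right blocker of $g$.
\item Let $g,h\ne e$ be time edges with $b_g=b_e$, $a_h=a_e$ and $\lambda(g)\le\lambda(e)\le\lambda(h)$. If $(s_f,t_f)=(s_g,t_h)$, then $f\in\{g,e,h\}$, or $f$ is a left blocker of $g$, or $f$ is a right blocker of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a time edge $f$ incident to a node $a$ a \emph{last exit} from $a$ to $t$ if a temporal walk from $a$ to $t$ with labels at least $\lambda(f)$ exists in $G$ but not in $G-f$. There is at most one last exit from $a$ to $t$. If there were two, say with $\lambda(f)\le\lambda(f')$, then a temporal path from $a$ to $t$ with labels at least $\lambda(f')$ would contain both. But a path has at most one edge at its first node.

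(1) The part of $P_e$ up to $a_e$ avoids $e$ and has labels at most $\lambda(e)$. Since $e$ is critical, it is the last exit from $a_e$ to $t_e$. This proves the first statement, and the second follows by reversing time.

(2) Let $f$ be a left blocker of $g$. We show that $f$ is the last exit from $a_f$ to $t_g$. The part of $P_g$ from $a_f$ on has labels at least $\lambda(f)$. Suppose that $G-f$ also had a temporal walk from $a_f$ to $t_g$ with such labels. Prepending the part of $P_f$ up to $a_f$ gives a temporal walk from $s_f=s_g$ to $t_g$ in $G-f$, and this walk must contain $g$. So $s_f$ reaches $b_g$ by time $\lambda(g)$ in $G-f$. By the definition of a left blocker, it can continue to $t_f$ in $G-f$. This contradicts the criticality of $f$.

Therefore $(a_f,t_g)$ determines $f$, and then $(s_f,t_g)=(s_g,t_g)$ determines $g$. So left blockers give at most $n^2$ pairs. By symmetry, so do right blockers.

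(3) Follow $P_g$ up to $b_g=b_e$, traverse $e$ backwards, and follow $P_h$ from $a_e=a_h$ on. This is a temporal walk $W$ from $s_g$ to $t_h$ that never uses the same time edge twice in a row. It repeats no time edge at all. Otherwise, the part from one occurrence to the next would have a single label, and a walk in a forest cannot repeat an edge without turning back. So $f$ occurs exactly once on $W$. If it occurs before $g$, the part of $W$ after $g$ shows that it is a left blocker of $g$. If it occurs after $h$, it is likewise a right blocker of $h$.
\end{proof}

We use the bipartite form of Szemer\'edi's regularity lemma~\cite{Sz78,KS96}. For a relation $E\subseteq V\times V$, the \emph{density} of a pair $(X,Y)$ of nonempty subsets of $V$ is $|E\cap(X\times Y)|/(|X||Y|)$. The pair is \emph{$\varepsilon$-regular} if its density differs by at most $\varepsilon$ from that of every $(X',Y')$ with $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\varepsilon|X|$ and $|Y'|\ge\varepsilon|Y|$. The lemma states that for every $\varepsilon>0$ there is a $J$ with the following property. For every finite $V$ and every $E$, there are two partitions $(X_i)$ and $(Y_j)$ of $V$, each with at most $J$ parts, such that the sum of $|X_i||Y_j|$ over the pairs that are not $\varepsilon$-regular is at most $\varepsilon|V|^2$.

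\begin{theorem}\label{thm:sparse}
For every $\delta>0$ and all sufficiently large $n$, every global NE on $n$ nodes has at most $\delta n^2$ time edges.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cert}, the created graph has a certificate. Apply the regularity lemma with $\varepsilon=\delta/10$ to the relation $E$ that consists of all pairs $(s_e,t_e)$. Call a time edge $e$, with $s_e\in X_i$ and $t_e\in Y_j$, \emph{good} if
\begin{itemize}
\item $(X_i,Y_j)$ is $\varepsilon$-regular and has density at least $2\varepsilon$,
\item $|X_i|,|Y_j|\ge\varepsilon n/J$, and
\item $e$ has at most $1/\varepsilon$ blockers.
\end{itemize}
Since the certificate is injective, the first two conditions exclude at most $3\varepsilon n^2$ and $2\varepsilon n^2$ time edges. By Lemma~\ref{lem:blockers}(2), the third excludes at most $2\varepsilon n^2$.

For each node $v$ and each part $X_i$, mark the $\lceil\varepsilon|X_i|\rceil$ earliest good time edges with head $v$ and source in $X_i$. For each node $v$ and each part $Y_j$, mark the $\lceil\varepsilon|Y_j|\rceil$ latest good time edges with tail $v$ and target in $Y_j$. Break ties arbitrarily, and mark all candidates if there are too few. This marks at most $2n(\varepsilon n+J)$ time edges.

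Suppose that there are more than $10\varepsilon n^2$ time edges. For large $n$, some good time edge $e$ is then unmarked. Let $s_e\in X_i$ and $t_e\in Y_j$. Let $A$ be the set marked for the head $b_e$ and the part $X_i$, and let $B$ be the set marked for the tail $a_e$ and the part $Y_j$. Since $e$ was an unmarked candidate for both, we have $|A|\ge\varepsilon|X_i|$, $|B|\ge\varepsilon|Y_j|$, and $\lambda(g)\le\lambda(e)\le\lambda(h)$ for all $g\in A$ and $h\in B$.

By Lemma~\ref{lem:blockers}(1), the sets $X'=\{s_g:g\in A\}$ and $Y'=\{t_h:h\in B\}$ have sizes $|A|$ and $|B|$. Regularity gives
\[
 |E\cap(X'\times Y')|\ge\varepsilon|A||B|\ge\varepsilon^5n^2/J^2.
\]
On the other hand, all elements of $A$ and $B$ are good, so Lemma~\ref{lem:blockers}(3) gives
\[
 |E\cap(X'\times Y')|\le1+(|A|+|B|)(1+1/\varepsilon)\le1+2n(1+1/\varepsilon).
\]
For large $n$, these two bounds contradict each other.
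\end{proof}

\section{Efficiency of Equilibria}\label{sec:poa}

It remains to choose the parameters. We need two upper bounds from~\cite[Section~3]{B24}: for all $n\ge k$, we have $\poal(n,k)\in\Oh(\sqrt k)$ and $\poag(n,k)\le k$. Throughout, $k$ is sufficiently large. We start with the local setting.

\begin{theorem}\label{thm:local}
\leavevmode
\begin{enumerate}
\item $\poal(n,k)\in\Omega(k^{1/3})$ for all $n\ge k$.
\item $\poal(n,k)\in\Omega(k^{1/2-1/(2h+2)})$ for every fixed integer $h\ge1$ and all $n\ge k^{h+1}$.
\item $\poal(n,k)\in\Theta(\sqrt k)$ for all $n\ge k^{\sqrt k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lines}, each system from Lemma~\ref{lem:systems} gives a graph with a local certificate, $DM$ terminals, $n_0\in\Oh(|U|)$ nodes and at least $2D|U|$ edges. By Lemma~\ref{lem:scale}, we get $\poal(n,k)\in\Omega(D)$ whenever $DM\le k$ and $3n_0\le n$.

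(1) In the first system, $DM$ and $n_0$ are in $\Oh(D^3)$. Take $D=\lfloor\gamma k^{1/3}\rfloor$ for a small constant $\gamma>0$.

(2) In the second system, take the largest $B$ with $DM=4hB^{2h+2}\le k$. Then $D\in\Theta(k^{h/(2h+2)})$ and $n_0\in\Oh(k^{h/2+1})$, so $3n_0\le k^{h+1}$.

(3) In the third system, take $D=\lfloor\sqrt{k/2}\rfloor$. Then $DM\le k$ and $n_0\in\Oh(D^D)$, so $3n_0\le k^{\sqrt k}$. The upper bound is the one from~\cite{B24}.
\end{proof}

Every NE is a GE, and the local upper bound of~\cite{B24} also covers Greedy Equilibria. So Theorem~\ref{thm:local} holds for them as well. In the global setting, the upper bound $k$ is attained up to a constant factor if there are enough agents.

\begin{theorem}\label{thm:linear}
$\poag(n,k)\in\Omega(\min\{k,\log n\})$. In particular, $\poag(n,k)\in\Theta(k)$ for all $n\ge2^k$.
\end{theorem}

\begin{proof}
Let $r=\lfloor\min\{k/2,(\log n)/3\}\rfloor$ and $b=\binom{2r-1}{r}\le4^r\le n^{2/3}$. Lemmas~\ref{lem:subsets} and~\ref{lem:router} give a certified graph with $2r\le k$ terminals, $n_0\in\Oh(rb)$ nodes and at least $r^2b$ edges. Since $3n_0\le n$, Lemma~\ref{lem:scale} yields a ratio of $\Omega(r)$.
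\end{proof}

Some condition on $n$ is necessary for this.

\begin{corollary}\label{cor:upper}
$\poag(n,k)\in o(k)$ for $n\in\Oh(k)$.
\end{corollary}

\begin{proof}
A NE has social cost $o(n^2)$ by Theorem~\ref{thm:sparse}, and the optimum is at least $n-1$.
\end{proof}

The global PoA for Greedy Equilibria is $\Theta(k)$~\cite{B24}, so the two solution concepts are asymptotically different in this range. Our main theorem shows that they never differ by a polynomial factor.

\begin{theorem}\label{thm:main}
For all $n\ge k$,
\[
 \frac{k}{2^{\Oh(\log^{2/3}k)}}\ \le\ \poag(n,k)\ \le\ k .
\]
\end{theorem}

\begin{proof}
The upper bound is from~\cite{B24}. For the lower bound, put
\[
 j=\lfloor\log^{1/3}k\rfloor,\qquad q=\Bigl\lfloor\bigl(k/(21j)\bigr)^{1/(j+1)}\Bigr\rfloor .
\]
Then $\log q\in\Theta(\log^{2/3}k)$ and $k/(21j\,2^{j+1})\le q^{j+1}\le k/(21j)$.

Behrend~\cite{Beh46} proved that $[N]$ has a subset of size at least $N/2^{\Oh(\sqrt{\log N})}$ without a nontrivial three-term arithmetic progression. For $N=\lfloor q/2\rfloor$, all sums of two elements lie between $2$ and $q$, so this set is also progression-free in $\Z_q$. Its size is $r\ge q/2^{\Oh(\sqrt{\log q})}$.

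Lemmas~\ref{lem:recursive} and~\ref{lem:router} give a simple terminal spanner with a certificate that has $q^j+1\le k$ terminals, at least $(qr)^j$ edges and
\[
 n_0\le2q^j+2jq^{j+1}+(2j+4)q^j+1\le7jq^{j+1}\le k/3
\]
nodes. So Lemma~\ref{lem:scale} applies to every $n\ge k$ and gives
\[
 \poag(n,k)\ge\frac{(qr)^j}{14jq^{j+1}}
 =\frac{q^{j+1}}{14jq^2}\Bigl(\frac rq\Bigr)^j
 \ge\frac{k}{2^{\Oh(\log q+j\sqrt{\log q})}}
 =\frac{k}{2^{\Oh(\log^{2/3}k)}}.\qedhere
\]
\end{proof}

\section{Conclusion and Outlook}

Taken over all numbers of agents, the Price of Anarchy with $k$ terminals is $\Theta(k)$ in the global setting and $\Theta(\sqrt k)$ in the local setting. In the global setting, the exponent is $1$ for every number of agents, but a factor tending to infinity is lost if a constant fraction of the nodes are terminals.

Two gaps remain for $n=k$. In the global setting, we do not know the size of this factor. Our bounds on it come from the regularity lemma and from Behrend's sets, as do the classical bounds for the Ruzsa--Szemer\'edi problem. In the local setting, the Price of Anarchy lies between $\Omega(n^{1/3})$ and $\Oh(\sqrt n)$, and the exponent is open. Our results also do not address whether every host graph has a Nash Equilibrium.

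\begin{thebibliography}{99}
\small
\bibitem{AF16} K.~Axiotis and D.~Fotakis. On the size and the approximability of minimum temporally connected subgraphs. In \emph{ICALP}, 2016.
\bibitem{BG00} V.~Bala and S.~Goyal. A noncooperative model of network formation. \emph{Econometrica} 68, 2000.
\bibitem{Bal26} J.~Balig\'acs. Temporal cliques admit linear spanners. arXiv:2606.05156, 2026.
\bibitem{Beh46} F.~A.~Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.
\bibitem{B23} D.~Bil\`o, S.~Cohen, T.~Friedrich, H.~Gawendowicz, N.~Klodt, P.~Lenzner and G.~Skretas. Temporal network creation games. In \emph{IJCAI}, pages 2511--2519, 2023.
\bibitem{B24} D.~Bil\`o, S.~Cohen, T.~Friedrich, H.~Gawendowicz, N.~Klodt, P.~Lenzner and G.~Skretas. Temporal network creation games: The impact of non-locality and terminals. arXiv:2411.03973, 2024.
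\bibitem{BHT23} G.~Bodwin, G.~Hoppenworth and O.~Trabelsi. Bridge girth: A unifying notion in network design. In \emph{FOCS}, 2023.
\bibitem{BX26} B.-M.~Bui-Xuan, N.-M.~Nguyen, M.~Setbel, S.~Tixeuil and Y.~Yamauchi. The price of universal temporal reachability. arXiv:2603.15176, 2026.
\bibitem{CCS26} D.~Carnevale, A.~Casteigts and D.~Schindl. Structural lemmas on temporal connectivity. arXiv:2606.15606, 2026.
\bibitem{CPS21} A.~Casteigts, J.~G.~Peters and J.~Schoeters. Temporal cliques admit sparse spanners. \emph{J. Comput. Syst. Sci.} 121, 2021.
\bibitem{CE06} D.~Coppersmith and M.~Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM J. Discrete Math.} 20, 2006.
\bibitem{El02} G.~Elekes. Sums versus products in number theory, algebra and Erd\H{o}s geometry. In \emph{Paul Erd\H{o}s and His Mathematics II}, 2002.
\bibitem{F03} A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H.~Papadimitriou and S.~Shenker. On a network creation game. In \emph{PODC}, 2003.
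\bibitem{Fur92} Z.~F\"uredi. The maximum number of edges in a minimal graph of diameter 2. \emph{J. Graph Theory} 16, 1992.
\bibitem{G26} H.~Gawendowicz, N.~Klodt, A.~Morgensterns and G.~Skretas. Temporal network creation games: The impact of flexible labels. arXiv:2603.06406, 2026.
\bibitem{KKK02} D.~Kempe, J.~Kleinberg and A.~Kumar. Connectivity and inference problems for temporal networks. \emph{J. Comput. Syst. Sci.} 64, 2002.
\bibitem{KS96} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, vol.~2, 1996.
\bibitem{LM16} P.-S.~Loh and J.~Ma. Diameter critical graphs. arXiv:1406.6736, 2014.
\bibitem{MN14} M.~A.~Maddah-Ali and U.~Niesen. Fundamental limits of caching. \emph{IEEE Trans. Inf. Theory} 60, 2014.
\bibitem{RS78} I.~Z.~Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, vol.~II, 1978.
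\bibitem{SZG18} C.~Shangguan, Y.~Zhang and G.~Ge. Centralized coded caching schemes: A hypergraph theoretical approach. arXiv:1608.03989, 2016.
\bibitem{Sz78} E.~Szemer\'edi. Regular partitions of graphs. In \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978.
\end{thebibliography}

\end{document}
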